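# A short proof of the Feldman–Knörrer–Trubowitz overlapping loop theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feldman, Knörrer and Trubowitz proved that, after a fermionic renormalization group step, the two-point function and the non-ladder part of the four-point function gain a factor $J$ over naive power counting. We give a short, self-contained proof under the same axioms, with better constants. The sum of ladders solves the quartic part of the Wick-ordered flow equation up to an error of order $J$. Together with an a priori bound, which we also prove, this reduces the theorem to one linear inequality.

## 1. The theorem

### Setting

The setting is that of [1, 2]. Let $A=\bigoplus_{m\ge0}A_m$ be a graded superalgebra with $A_0=\mathbb C$. Let $C,D$ be antisymmetric bilinear forms on a complex vector space $V$. A *tensor with $n$ legs* is an element $f$ of some $A_m\otimes V^{\otimes n}$, written in a basis as $f(i_1,\dots,i_n)$. To join two legs by a *$C$-line* is to contract them with $C_{ij}$. Put
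$$\operatorname{Gr}f=\sum f(i_1,\dots,i_n)\,\psi_{i_1}\cdots\psi_{i_n}.$$
A Grassmann function is a sum $F=\sum F_{m,n}$, where $F_{m,n}=\operatorname{Gr}f_{m,n}$ has an antisymmetric *kernel* $f_{m,n}\in A_m\otimes V^{\otimes n}$.

Seminorms take values in $\mathfrak N_d$, the set of formal power series in $d$ variables with coefficients in $[0,\infty]$, ordered coefficientwise. The constant term of $X$ is $X_{\mathbf 0}$, and $1/(1-X)$ means $\sum_jX^j$. On a first reading one may take $d=0$.

We are given two families of seminorms on tensors, $\|\cdot\|$ and $\|\cdot\|'=\|\cdot\|_{\rm impr}\le\|\cdot\|$. Both are invariant under permutations of the legs and vanish for $m=n=0$. The second also vanishes for $m\ge1$. We assume that $(C,D)$ have *improved integration constants* $c\in\mathfrak N_d$ and $b,J\in\mathbb R_+$ [2, Definition VI.1]. This means:

- **(H1)** In either seminorm, joining two tensors by one $C$-line gives a tensor of norm at most $c$ times the product of their norms.
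- **(H2)** In either seminorm, integrating $k$ legs of a tensor against the Grassmann Gaussian measure $d\mu_C$, or against $d\mu_D$, multiplies the norm by at most $(b/2)^k$.
- **(H3)** Join two tensors $f,g$ with $m=0$ by three lines, each $C$ or $D$ and at least one of them $C$. The result $T$ satisfies $\|T\|'\le Jcb^4\|f\|\|g\|$.

Set
$$|F|_r=\sum_{m,n}r^n\|f_{m,n}\|,\qquad N(F;\alpha)=cb^{-2}|F|_{\alpha b},$$
and define $|F|'_r$ and $N_{\rm impr}$ in the same way from $\|\cdot\|'$.

For a covariance $B$, with $\partial_i$ the left derivative in $\psi_i$, write
$$\mu_BF=\int F(\psi+\xi)\,d\mu_B(\xi)=e^{\Delta_B}F,\qquad \Delta_B=\tfrac12\sum B_{ij}\partial_j\partial_i .$$
Wick ordering is ${:}F{:}_B=\mu_{-B}F$. The renormalization group map is $\Omega_C(U)=\log\mu_Ce^U$, with the constant in $A_0$ removed. As in [1], it is understood as its Taylor series in $U$ (see also Section 7).

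The *ladder* $L_r(F)$ of a quartic $F$ consists of $r+1$ vertices $F$ in a row. Neighbours are joined by two lines, each $C$ or $D$ and at least one of them $C$. The exact definition is recalled in Section 5.

### Statement

**Theorem.** *Let $\alpha\ge1$, let $W$ be an even Grassmann function, and put $\nu=N(W;16\alpha)$. Assume $\nu_{\mathbf 0}<\alpha^2/4$, and define $W'$ by ${:}W'{:}_D=\Omega_C({:}W{:}_{C+D})$. Then*

$$N_{\rm impr}(W'-W;\alpha)\le N(W'-W;\alpha)\le\frac1{2\alpha^2}\,\frac{\nu^2}{1-\nu/\alpha^2},\tag{i}$$

$$N_{\rm impr}(W'_{0,2};\alpha)+N_{\rm impr}\Big(W'_{0,4}-W_{0,4}-\tfrac12\sum_{r\ge1}L_r(W_{0,4});\alpha\Big)\le\frac{N_{\rm impr}(W_{0,2};\alpha)+J\alpha^{-6}\nu^2}{1-4\nu/\alpha^2}.\tag{ii}$$

*The bounds also hold for the sums of the norms of the Taylor coefficients in $W$.*

### Previous results and what is new

The main theorem of Feldman, Knörrer and Trubowitz [2, Theorem VI.6] assumes $\alpha\ge8$ and $N(W;64\alpha)_{\mathbf 0}<\alpha/8$. It gives (i) with $N(W;32\alpha)$ in place of $\nu$. If $W_{0,2}=0$, it bounds each term on the left of (ii) by
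$$\frac{2^{10}J}{\alpha^6}\,\frac{N(W;64\alpha)^2}{1-\frac8\alpha N(W;64\alpha)}.$$
Our theorem contains theirs, because $\nu\le N(W;32\alpha)\le N(W;64\alpha)$ and $4/\alpha^2\le8/\alpha$.

To my knowledge, the proof in [2] is the only previous proof of that theorem. It imports (i) from [1]. For (ii), it follows "tails" through the iterates of an operator, in an enlarged algebra that records partial Wick orderings. This occupies Sections VII–IX of [2], more than fifty pages. Other proofs of bounds of type (i), for concrete norms and covariances with Gram bounds, are given in [8, 9, 10].

Several ideas used below are known.

- The Wick-ordered form of Polchinski's equation [6] is due to Wieczerkowski [7] and, for fermions, to Salmhofer [5]. Salmhofer showed that it exhibits the overlapping loops of [4], and used this order by order in perturbation theory.
- Splitting a four-point function into three channels is standard in many-body theory.
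- The operators $R_j$ of Section 3 are those of [1, 3]. We give a short derivation and estimate of them.

The new point is the proof of (ii) by a stability argument. Convergence is settled first, with no reference to loops (Section 3). The flow equation is then needed only in degrees two and four (Section 4), where we compare its solution with the ladder sum (Sections 5 and 6). There are no tails and no enlarged algebra, and the only diagram to inspect is a ladder with one extra vertex. No result of the cited papers is assumed.

## 2. Preliminaries

Put
$$h=\alpha b\ge b,\qquad v=|W|_{16h},\qquad B_t=D+(1-t)C\quad(0\le t\le1).$$
Thus $\nu=cv/b^2$. Antisymmetrizing legs does not increase either seminorm. We will also use
$$\binom nk h^{n-k}\le\rho^{-k}(h+\rho)^n\qquad(\rho>0).\tag{1}$$

### Two rules for Gaussian integrals

We write $\mathbb E$ for Gaussian integration. Consider fields $\phi=\sum_az_a\xi^{(a)}$, where $z_a\in\mathbb C$ and the $\xi^{(a)}$ are independent, each of covariance $C$ or $D$. Call $\frac b2\sum|z_a|$ the *cost* of $\phi$.

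**Cost rule.** *Putting such fields into some legs of a tensor and integrating them multiplies either seminorm by at most the product of the costs, one for each leg.*

To see this, expand by multilinearity and apply (H2) to one $\xi^{(a)}$ at a time.

A field of covariance $tC$ can be realized at cost at most $b/2$, and one of covariance $\pm B_t$ at cost at most $b$. By the binomial theorem,
$$|\mu_{\pm B_t}F|_r\le|F|_{r+h}.\tag{2}$$

**Marking rule.** *In a Gaussian integral, mark some legs whose mutual covariances vanish. The integral is then a signed sum over all choices of distinct unmarked partners for the marked legs. In each term, every marked leg is joined to its partner by a line, and the other legs are integrated as before.*

This is Wick's sum over pairings, sorted by the partners of the marked legs.

### The interpolation

Let $\lambda$ be a formal variable and define
$$U=\mu_{-B_0}W,\qquad S_t=\log\mu_{tC}\,e^{\lambda U},\qquad w_t=\mu_{B_t}S_t=\sum_{s\ge1}\lambda^sw_t^{(s)}.$$
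At $t=0$ we have $w_t=\lambda W$. At $t=1$ we get the Taylor series of $W'$, up to a constant of norm zero. For all $t$ we have $w_t^{(1)}=W$, since $B_t+tC=B_0$.

The norm of a series $\sum\lambda^sF^{(s)}$ means the series $\sum\lambda^s|F^{(s)}|_r$. Inequalities and suprema are taken coefficientwise. We set $\lambda=1$ only in the final bounds. Abbreviate
$$y=\frac{\lambda cv}{h^2}=\frac{\lambda\nu}{\alpha^2},\qquad M=\frac{\lambda v}{1-y},\qquad\varepsilon=\frac{Jcb^4}{h^6}.$$

## 3. The a priori bound

**Lemma 1.** *For $0\le t\le1$ and $s\ge1$,*
$$|w_t^{(s)}|_{9h}\le\frac vs\Big(\frac{cv}{h^2}\Big)^{s-1}.$$
*In particular, $|w_t|_{9h}\le M$.*

*Proof.* Let $\xi,\eta,\eta'$ be independent fields of covariance $tC$, and put $\theta=\eta+\mathrm i\eta'$. For a function $F(\psi,\xi)$ set
$$\langle F\rangle=e^{-S_t}\,\mathbb E\big[F(\psi,\xi)\,e^{\lambda U(\psi+\xi)}\big].$$
The field $\xi+\mathrm i\eta'$ has covariance zero and is independent of $\eta$. Hence
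$$\mathbb E\big[F(\psi,\eta)e^{\lambda U(\psi+\eta)}\big]=\mathbb E\big[F(\psi,\eta)e^{\lambda U(\psi+\xi+\theta)}\big].$$
Put $\delta=U(\psi+\xi+\theta)-U(\psi+\xi)$ and expand $e^{\lambda\delta}$ on the right. This gives
$$\langle F\rangle=\mathbb E_\xi F+\sum_{j\ge1}\lambda^j\langle R_jF\rangle,\qquad (R_jF)(\psi,\xi)=\frac1{j!}\,\mathbb E_{\eta,\eta'}\big[F(\psi,\eta)\,\delta^j\big].\tag{3}$$

For functions of $\psi,\xi,\theta$, use kernels that are antisymmetric within each of the three groups of legs. Let $|\cdot|_*$ be the sum of the norms of these kernels, with weights $10h$, $3h$ and $2h$ for each $\psi$-, $\xi$- and $\theta$-leg respectively. By (2), both $|\delta|_*$ and $|U(\psi+\xi)|_*$ are at most $|U|_{15h}\le v$. We claim that
$$|R_jF|_*\le\Big(\frac{cv}{4h^2}\Big)^j|F|_*.\tag{4}$$

We may assume that $F$ has a single kernel $f$, with $p$ legs $\psi$ and $n$ legs $\xi$. Every homogeneous term of $\delta$ has a $\theta$-leg. Mark one in each of the $j$ factors. Since $\theta$ has covariance zero, the partners must be $\eta$-legs of $F(\psi,\eta)$. There are $j!\binom nj$ choices.

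For each choice, the $j$ factors are attached to $f$ one after another by single lines $tC$. By (H1), this contributes at most $c^j$. Each remaining $\eta$-leg costs at most $h$. Each remaining $\theta$-leg costs at most its weight $2h$, and the weights of the $j$ marked legs are unused. Therefore
$$|R_jF|_*\le(10h)^p\,\|f\|\binom njh^{n-j}\Big(\frac{c\,|\delta|_*}{2h}\Big)^j.$$
Now (1) with $\rho=2h$ proves (4).

Finally, iterate (3) in the identity $\partial_\lambda S_t=\langle U(\psi+\xi)\rangle$. The coefficient of $\lambda^{s-1}$ is
$$sS_t^{(s)}=\sum_{\substack{n\ge0,\ j_1,\dots,j_n\ge1\\ j_1+\dots+j_n=s-1}}\mathbb E_\xi\,R_{j_n}\cdots R_{j_1}\,U(\psi+\xi).$$
There are at most $2^{s-1}$ terms, and $|\mathbb E_\xi F|_{10h}\le|F|_*$ by the cost rule. So (4) gives $s|S_t^{(s)}|_{10h}\le v(cv/h^2)^{s-1}$. Apply (2). ∎

**Proof of (i).** Take $t=1$ in Lemma 1, multiply by $c/b^2$, and sum over $s\ge2$ using $1/s\le1/2$. ∎

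The projection $A\to A_0$ is an algebra homomorphism that commutes with all our operations and does not increase norms. Since (ii) involves only components with $m=0$, **we assume from now on that $A=\mathbb C$.**

## 4. The flow equation

A dot denotes $d/dt$. Differentiating $e^{S_t}=e^{t\Delta_C}e^{\lambda U}$ gives
$$\dot S_t=\Delta_CS_t-\tfrac12\sum C_{ij}\,\partial_iS_t\,\partial_jS_t .$$
Also $\dot w_t=\mu_{B_t}(\dot S_t-\Delta_CS_t)$ and $S_t=\mu_{-B_t}w_t$. Let $\chi,\chi',\chi''$ be independent fields of covariance $B_t$, and put $\phi=\chi+\mathrm i\chi'$ and $\phi'=\chi+\mathrm i\chi''$. Then
$$\dot w_t=Q(w_t,w_t),\qquad Q(F,G)=-\tfrac12\sum C_{ij}\,\mathbb E\big[(\partial_iF)(\psi+\phi)\,(\partial_jG)(\psi+\phi')\big].\tag{5}$$

The bilinear map $Q$ is symmetric on even functions. Each of $\phi,\phi'$ has covariance zero and cost at most $2h$, and their mutual covariance is $B_t$. Hence $Q=\sum_{k\ge1}Q_k$, where $Q_k$ collects the terms with $k-1$ fields $\phi$ and $k-1$ fields $\phi'$.

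Thus $Q_k$ joins its arguments by one $C$-line and $k-1$ lines $B_t$. It maps degrees $p,q$ to degree $p+q-2k$. Write $Q_{\le2}=Q_1+Q_2$ and $Q_{\ge3}=Q-Q_{\le2}$.

**Lemma 2.** *For even $F$ and $G$,*
$$|Q_{\le2}(F,G)|'_h\le ch^{-2}\,|F|'_h\,|G|_{9h}\qquad\text{if }\deg F\le4,\tag{6}$$
$$|Q_{\ge3}(F,G)|'_h\le\tfrac12\varepsilon\,|F|_{9h}\,|G|_{9h}.\tag{7}$$

*Proof.* We may assume that $F,G$ are homogeneous, with kernels $f,g$ and degrees $p,q$. In $Q_k$ there are $k\binom pk$ ways to choose the differentiated leg and the $\phi$-legs of $f$. Similarly there are $k\binom qk$ choices for $g$. By (H1) and the cost rule,
$$|Q_k(F,G)|'_h\le\tfrac12k^2\binom pk\binom qk h^{p+q-2k}\,c\,(2h)^{2k-2}\,\|f\|'\|g\|'.$$
If $p\le4$, then by (1) with $\rho=8h$ this is at most
$$\tfrac12k^2\binom4k4^{k-1}8^{-k}\cdot ch^{-2}|F|'_h|G|_{9h}.$$
The numerical factor is $\frac14$ for $k=1$ and $\frac34$ for $k=2$. This proves (6).

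For $k\ge3$, mark two $\phi$-legs. Their partners are $\phi'$-legs, which can be chosen in at most $k^2$ ways. Now $f$ and $g$ are joined by three lines $C,B_t,B_t$. Expand both copies of $B_t=D+(1-t)C$, apply (H3), and then apply the cost rule to the remaining $2k-6$ fields:
$$\begin{aligned}|Q_k(F,G)|'_h&\le\tfrac12k^4\binom pk\binom qk h^{p+q-2k}\cdot4Jcb^4\,(2h)^{2k-6}\,\|f\|\|g\|\\&\le\frac{k^4}{32\cdot16^k}\,\varepsilon\,|F|_{9h}|G|_{9h}.\end{aligned}$$
The last step uses (1) twice, with $\rho=8h$. Since $k^4\le8^k$, summing over $k\ge3$ proves (7). ∎

## 5. Ladders almost solve the flow equation

Regard a four-legged tensor as a matrix with row index $(i_1,i_2)$ and column index $(i_3,i_4)$. Let $(B\otimes B')(i_1,i_2,i_3,i_4)=B_{i_1i_3}B'_{i_2i_4}$, and put
$$\Pi_t=B_0\otimes B_0-B_t\otimes B_t=(2t-t^2)\,C\otimes C+t\,(C\otimes D+D\otimes C).$$
Then $\dot\Pi_t=C\otimes B_t+B_t\otimes C$. Both $\Pi_t$ and $\dot\Pi_t$ are symmetric matrices. Both are combinations of the *bubbles* $C\otimes C$, $C\otimes D$ and $D\otimes C$, with nonnegative coefficients of sum at most $4$.

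### Two kernel formulas

Let $f,g$ be antisymmetric four-legged tensors. The part of $(\partial_i\operatorname{Gr}f)(\psi+\phi)$ linear in $\phi$ is $12\sum f(i_1,i_2,i,j)\,\psi_{i_1}\psi_{i_2}\phi_j$. Inserting this in (5) gives
$$Q_2(\operatorname{Gr}f,\operatorname{Gr}g)=-72\operatorname{Gr}\big(f\,(C\otimes B_t)\,g\big)=-36\operatorname{Gr}(f\,\dot\Pi_t\,g).\tag{8}$$

Next we recall [2, Definition VI.5]. Let $\xi,\zeta$ be independent fields of covariances $C,D$. Put $\omega_{ij}=(\xi+\zeta)_i(\xi+\zeta)_j-\zeta_i\zeta_j$, and let $\omega'$ be an independent copy. The *end* and the *rung* associated with $\operatorname{Gr}f$ are
$$6\sum f(i,j,k,l)\,\psi_i\psi_j\,\omega_{kl}\qquad\text{and}\qquad6\sum f(i,j,k,l)\,\omega_{ij}\,\omega'_{kl}.$$
The ladder $L_r$ is a chain of an end, $r-1$ rungs and another end. Each two neighbours share one copy of $(\xi,\zeta)$. They are Wick ordered separately in these fields, which are then integrated. By Wick's rule,
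$$\mathbb E\big[{:}\omega_{ij}{:}\;{:}\omega_{kl}{:}\big]=-\Pi_1(i,j,k,l)+\Pi_1(i,j,l,k).$$
Each of the $r$ integrations therefore inserts $-2\Pi_1$, and
$$L_r(\operatorname{Gr}f)=6\,(-12)^r\operatorname{Gr}\big(f(\Pi_1f)^r\big).\tag{9}$$

### The ladder sum

Now let $f$ be the kernel of $\lambda W_{0,4}$, and define
$$\ell_r=(-12)^rf(\Pi_tf)^r\quad(r\ge0),\qquad\Lambda_t=\operatorname{Gr}\Big(f+3\sum_{r\ge1}\ell_r\Big).$$
Then $\Lambda_0=\lambda W_{0,4}$, and by (9), $\Lambda_1=\lambda W_{0,4}+\frac12\sum_{r\ge1}L_r(\lambda W_{0,4})$.

**Lemma 3.** *For $0\le t\le1$,*
$$|\Lambda_t|_{9h}\le M\qquad\text{and}\qquad|Q_2(\Lambda_t,\Lambda_t)-\dot\Lambda_t|'_h\le\tfrac12\varepsilon M^2.$$

*Proof.* **The error term.** The tensor $\ell_r$ is antisymmetric within each pair of indices and symmetric under exchange of the pairs. Hence the antisymmetrization of $3\ell_r$ is $\ell_r+\ell_r^\times$, where
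$$\ell_r^\times(i_1,i_2,i_3,i_4)=-\ell_r(i_1,i_3,i_2,i_4)+\ell_r(i_1,i_4,i_2,i_3).\tag{10}$$
So $\Lambda_t$ has kernel $K+K^\times$, with $K=\sum_{r\ge0}\ell_r$ and $K^\times=\sum_{r\ge1}\ell_r^\times$.

The product rule gives $\dot K=-12K\dot\Pi_tK$. Thus $\dot\Lambda_t=3\operatorname{Gr}\dot K=-36\operatorname{Gr}(K\dot\Pi_tK)$. Comparing with (8),
$$Q_2(\Lambda_t,\Lambda_t)-\dot\Lambda_t=-36\operatorname{Gr}\big(K^\times\dot\Pi_t(K+K^\times)+K\dot\Pi_tK^\times\big).\tag{11}$$

**The size of a ladder.** We have $\|f\|\le\lambda v(16h)^{-4}$, and so
$$384\,ch^2\|f\|\le y.\tag{12}$$
Joining two tensors by a bubble contributes at most $cb^2/4$: use (H1) for a $C$-line, and then (H2) with $k=2$ for the other line. For $r\ge1$,
$$\ell_r=-12\,\ell_{r-1}\Pi_tf=-12\,f\,\Pi_t\ell_{r-1}.\tag{13}$$
Hence $\|\ell_r\|\le12cb^2\|f\|\|\ell_{r-1}\|$, and by induction $\|\ell_r\|\le y^r\|f\|$. With $\kappa=(16h)^{-4}M$, this gives
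$$\sum_{r\ge0}y^r\|f\|\le\kappa,\qquad\|K\|\le\kappa,\qquad\|K+K^\times\|\le3\kappa.$$
In particular, $|\Lambda_t|_{9h}\le3(9/16)^4M\le M$.

**The overlapping loop.** Let $r\ge1$, let $g$ be any four-legged tensor, and let $T$ be $\ell_r^\times\dot\Pi_tg$ or $g\dot\Pi_t\ell_r^\times$. For each of the two terms in (10), the lines of $\dot\Pi_t$ join $g$ to *opposite ends* of the ladder $\ell_r$.

Expand $\dot\Pi_t$ into bubbles. In each bubble, a $C$-line joins $g$ to one end of the ladder. Use (13) to split off the vertex $f$ at the other end, and expand the adjacent $\Pi_t$ into bubbles too.

The tensors $g$ and $\ell_{r-1}$, joined by that $C$-line, form a six-legged tensor. By (H1), its norm is at most $c\|g\|\|\ell_{r-1}\|$. The split-off vertex $f$ is attached to this tensor by three lines: one goes to $g$, and two form a bubble to $\ell_{r-1}$. That bubble contains a $C$-line, so (H3) applies.

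The numerical factors are $2$ from (10), $12$ from (13), and $4$ from each expansion into bubbles. Using (12), we obtain
$$\|T\|'\le384\,Jcb^4\,\|f\|\cdot c\|g\|\|\ell_{r-1}\|\le\varepsilon h^4\,y^r\|f\|\,\|g\|.$$
Sum over $r\ge1$ and insert the result in (11), with $g=K+K^\times$ and $g=K$:
$$|Q_2(\Lambda_t,\Lambda_t)-\dot\Lambda_t|'_h\le36h^4\cdot\varepsilon h^4\kappa\cdot4\kappa=144\cdot16^{-8}\,\varepsilon M^2\le\tfrac12\varepsilon M^2.\qquad∎$$

## 6. Proof of (ii)

Write $w=w_t$ and $\Lambda=\Lambda_t$. Let $u_2$ and $u_4$ be the parts of $w$ of degrees two and four, and let $P$ be the projection onto these two degrees. We must estimate
$$Y_t=u_2+(u_4-\Lambda)$$
at $t=1$. Its initial value is $Y_0=\lambda W_{0,2}$.

If $p,q\ge4$ and $k\le2$, then $p+q-2k\le4$ only when $p=q=4$ and $k=2$. Since $w$ is even and $Q$ annihilates constants, (5) gives
$$P\dot w=PQ_{\le2}(u_2,\,2w-u_2)+Q_2(u_4,u_4)+PQ_{\ge3}(w,w).$$
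Subtract $\dot\Lambda$:
$$\dot Y_t=PQ_{\le2}(u_2,\,2w-u_2)+Q_2(u_4-\Lambda,\,u_4+\Lambda)+\big[Q_2(\Lambda,\Lambda)-\dot\Lambda\big]+PQ_{\ge3}(w,w).$$

By Lemmas 1 and 3, both $|2w-u_2|_{9h}$ and $|u_4+\Lambda|_{9h}$ are at most $2M$. Apply (6) to the first two terms, Lemma 3 to the third, and (7) to the fourth. Since $cM/h^2=y/(1-y)$, we get
$$|\dot Y_t|'_h\le\frac{2y}{1-y}\,|Y_t|'_h+\varepsilon M^2.$$
Integrating in $t$, we see that $x=\sup_{0\le t\le1}|Y_t|'_h$ satisfies
$$x\le\lambda|W_{0,2}|'_h+\varepsilon M^2+\frac{2y}{1-y}\,x.$$

Because $y$ contains a factor $\lambda$, this bounds each coefficient of $x$ in terms of earlier ones. We can therefore iterate it, without knowing beforehand that $x$ is finite:
$$x\le\frac{1-y}{1-3y}\Big(\lambda|W_{0,2}|'_h+\frac{\varepsilon\lambda^2v^2}{(1-y)^2}\Big)\le\frac{\lambda|W_{0,2}|'_h+\varepsilon\lambda^2v^2}{1-4y}.$$
The last step uses the coefficientwise inequalities
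$$\frac{1-y}{1-3y}\le\frac1{(1-y)(1-3y)}\le\frac1{1-4y}.$$

Multiply by $c/b^2$ and set $\lambda=1$. Then $y=\nu/\alpha^2$ and $cb^{-2}\varepsilon v^2=J\alpha^{-6}\nu^2$. This is (ii). ∎

## 7. Remarks on the formal series

1. If $W$ is a finite sum of tensors, then each coefficient of $\lambda$ above is a polynomial in $t$ with values in a finite-dimensional space, whatever the dimensions of $A$ and $V$. The mean of such a polynomial over an interval lies in the convex hull of its values. This justifies the integration in Section 6 for arbitrary seminorms. If $W$ has infinitely many homogeneous components, the Taylor coefficients are defined by multilinear extension. The bounds are uniform over finite truncations of $W$ and pass to the limit.

2. Suppose that $W$ is a finite sum and that the partition function does not vanish at $\lambda=1$. Then $W'$ can also be defined directly by the logarithm. Each homogeneous component of the function so defined from $\lambda W$ is rational in $\lambda$ and regular at $0$ and $1$. Take any coefficient of the seminorm for which our bound is finite. Modulo its null vectors, the Taylor series converges absolutely for $|\lambda|\le1$, so it sums to that rational function. The theorem therefore holds for this definition of $W'$ as well.
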